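\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{exams}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathscr D}
\newcommand{\cT}{\mathscr T}
\newcommand{\dM}{\mathfrak M}
\newcommand{\gr}{\mathfrak r}
\newcommand{\sT}{\mathsf T}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\md}{\mbox{-}\mathrm{mod}}
\DeclareMathOperator{\ddim}{der.dim}
\DeclareMathOperator{\Ddim}{Der.dim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{Derived dimension of Backstr\"om rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

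\begin{abstract}
We give a short proof of Drozd's theorem that $\ddim A\le\ddim H+1$ for a \emph{Backstr\"om pair} $H\supseteq A$, whence $\ddim A\le2$ for a \emph{Backstr\"om ring}. It uses one short exact sequence of complexes in place of a categorical resolution and its semi-orthogonal decomposition. We also weaken the finiteness condition implicit in the theorem, show that it cannot be omitted, and prove a version for arbitrary modules that holds for every Backstr\"om pair.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Orders that share their radical with a hereditary order were studied by Ringel and Roggenkamp \cite{RR} under the name of Backstr\"om orders. Gentle and skewed-gentle algebras have the analogous property, and Burban and Drozd \cite{BD} used it to show that their derived dimension, in the sense of Rouquier \cite{Rou}, is at most $1$. Drozd \cite{D} extended their method to pairs of semiperfect rings $H\supseteq A$ with the same radical. His main result \cite[Cor.\,4.2]{D} is the inequality $\ddim A\le\ddim H+1$, which gives $\ddim A\le 2$ when $H$ is hereditary or piecewise hereditary. The proof goes through an auxiliary ring $\tilde A$, the Auslander envelope. It uses two recollements of the derived category of $\tilde A$, the theory of minors \cite{BDG} to identify their terms, and an estimate for the dimension of a semi-orthogonal decomposition. For schemes, Lank and Olander \cite[Thm.\,3.7]{LO} obtained a similar inequality without a categorical resolution. They construct a suitable triangle for perfect complexes and pass to all bounded complexes by an approximation theorem.

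In this paper we prove Drozd's inequality directly, with no auxiliary ring and no approximation. We represent an object of the derived category by a bounded complex $L$ of submodules of free modules. If $\gr$ is the common radical, then $\gr L$ is a complex of $H$-modules and $L/\gr L$ is a complex of semisimple modules. The inequality now follows from the definition of dimension. Both ingredients are known. Rouquier filtered complexes by powers of the radical to bound the derived dimension by the Loewy length \cite[Prop.\,7.37]{Rou}. The action of a larger ring on radicals of projective modules, on syzygies and on radicals of torsionless modules was used in the study of the representation and finitistic dimensions, see \cite{EHIS,Xi} and, for the form needed here, \cite[Sec.\,5]{Guo}. Our contribution is the observation that together they give the theorem.

In Section~1 we recall the definitions. Section~2 contains the proof, together with the bounds for Backstr\"om rings, for algebras of Dynkin type and for the Auslander envelope. There we suppose that $A$ is left noetherian and $H$ is finitely generated as a left $A$-module. This condition is not repeated in the statement of \cite[Cor.\,4.2]{D}, but it is the one under which \cite[Sec.\,3]{D} asserts that the functors used in the proof preserve finite generation. In Section~3 we show that, read with no finiteness condition at all, the statement is false. On the other hand, we prove it under weaker conditions, in particular for every left noetherian $A$, and prove its analogue for the derived categories of all modules for every Backstr\"om pair.

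\section{Backstr\"om pairs and derived dimension}\label{s1}

All modules are left modules, and a subring has the same unit as the ring. We denote by $\cD^b(R)$ the bounded derived category of all $R$-modules. Its objects isomorphic to right bounded complexes of finitely generated projective modules form a full triangulated subcategory $\cD^b_f(R)$. For a left noetherian ring $R$, this is the bounded derived category of the category $R\md$ of finitely generated modules.

\begin{defin}[\cite{D}]\label{d11}
Semiperfect rings $H\supseteq A$ form a \emph{Backstr\"om pair} if they have the same Jacobson radical, which we denote by $\gr$. If, in addition, $H$ is left hereditary, $A$ is called a \emph{Backstr\"om ring}. If $H$ is \emph{piecewise hereditary}, i.e. derived equivalent to a left hereditary ring, $A$ is called a \emph{piecewise Backstr\"om ring}.
\end{defin}

The \emph{conductor} $C=\{a\in A\mid Ha\subseteq A\}$ of such a pair is a two-sided ideal of $A$ and a left ideal of $H$. It contains $\gr$, so the ring $A/C$ is semisimple.

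\begin{defin}[\cite{Rou}]\label{d12}
Let $\dM$ be a class of objects of a triangulated category $\cT$.
\begin{enumerate}
\item $\gen\dM=\gen\dM_1$ consists of the direct summands of finite direct sums of shifts of objects from $\dM$.
\item $\gen\dM_{k+1}$ consists of the direct summands of the objects $X$ that occur in exact triangles $Y\to X\to S\to Y[1]$ with $Y\in\gen\dM_k$ and $S\in\gen\dM$.
\item $\dim\cT$ is the least $k\ge0$ such that $\cT=\gen\dM_{k+1}$ for a finite set $\dM$, or $\infty$ if there is no such $k$. The \emph{derived dimension} of a ring $R$ is $\ddim R=\dim\cD^b_f(R)$.
\end{enumerate}
\end{defin}

By induction on $k$, an exact functor $\mathsf F$ maps $\gen\dM_k$ into $\gen{\mathsf F\dM}_k$.

To pass from hereditary to piecewise hereditary rings, and only for this purpose, we use Rickard's theorem \cite[Secs.\,6 and 8]{Ric}: if $R$ and $R'$ are derived equivalent, there is an exact equivalence $\cD^b(R)\simeq\cD^b(R')$ that restricts to an equivalence $\cD^b_f(R)\simeq\cD^b_f(R')$. In particular, $\ddim R=\ddim R'$.

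\section{The upper bound}\label{s2}

In this section we consider rings $H\supseteq A$ such that
\begin{equation}\tag{F}\label{F}
\text{$A$ is left noetherian and the $A$-module $H$ is finitely generated.}
\end{equation}
For instance, \eqref{F} holds for pairs of finite dimensional algebras and for pairs of orders. We start with the usual truncation of a projective resolution.

\begin{lemma}\label{l21}
For any ring $R$, every $X\in\cD^b(R)$ is isomorphic to a bounded complex $L$ of submodules of free modules. If $X\in\cD^b_f(R)$, the terms of $L$ can be chosen finitely generated and lying in $\cD^b_f(R)$.
\end{lemma}

\begin{proof}
Represent $X$ by a right bounded complex $(P,d)$ of projective modules, finitely generated if $X\in\cD^b_f(R)$. Choose $n$ such that $P$ is exact in all degrees less than $n$. Then $P$ is quasi-isomorphic to
\[
 L:\quad 0\to\im d^{n-1}\to P^n\to P^{n+1}\to\cdots,
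\]
and $\cdots\to P^{n-2}\to P^{n-1}$ is a projective resolution of $\im d^{n-1}$.
\end{proof}

\begin{theorem}\label{t22}
Let $H\supseteq A$ satisfy \eqref{F}. Let $I$ be a two-sided ideal of $A$ such that $HI\subseteq I$ and $A/I$ is semisimple. Then
\[
 \ddim A\le\ddim H+1.
\]
Namely, if $\cD^b_f(H)=\gen\dM_k$, then $\cD^b_f(A)=\gen{\dM\cup\{A/I\}}_{k+1}$.
\end{theorem}

\begin{proof}
Represent an object of $\cD^b_f(A)$ by a complex $(L,d)$ as in Lemma~\ref{l21} and consider the exact sequence of complexes
\begin{equation}\label{e21}
 0\to IL\to L\to L/IL\to0.
\end{equation}

Each $L^i$ lies in a free module $A^{(J)}$, hence in $H^{(J)}$. For $h\in H$, $a\in I$ and $x\in L^i$ we have $ha\in I$, so
\[
 h(ax)=(ha)x\in IL^i\quad\text{and}\quad d(h(ax))=(ha)\,dx=h\,d(ax).
\]
Thus $IL$ is a bounded complex of $H$-modules. Its terms are finitely generated over $A$, hence over the left noetherian ring $H$. Therefore $IL\in\gen\dM_k$ in $\cD^b_f(H)$. By \eqref{F}, restriction of scalars is an exact functor $\cD^b_f(H)\to\cD^b_f(A)$, so $IL\in\gen\dM_k$ in $\cD^b_f(A)$ too.

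The quotient $L/IL$ is a bounded complex of finitely generated modules over the semisimple ring $A/I$. So it is quasi-isomorphic to the direct sum of its shifted cohomology modules and belongs to $\gen{A/I}$. The triangle given by \eqref{e21} now shows that $L\in\gen{\dM\cup\{A/I\}}_{k+1}$.
\end{proof}

\begin{corol}[{\cite[Cor.\,4.2]{D}}]\label{c23}
If a Backstr\"om pair $H\supseteq A$ satisfies \eqref{F}, then $\ddim A\le\ddim H+1$. If, moreover, $H$ is left hereditary or piecewise hereditary, then $\ddim A\le2$.
\end{corol}

\begin{proof}
For the first claim take $I=\gr$. For the second, it remains to recall why $\ddim R\le1$ for every left hereditary ring $R$. Represent an object of $\cD^b_f(R)$ by a complex $L$ as in Lemma~\ref{l21}, and let $Z\subseteq L$ be the subcomplex of cycles. The modules $L^i$ and $L^i/Z^i\simeq\im d^i$ embed into free modules, so they are projective. Hence $Z^i$ and $L^i/Z^i$ are direct summands of the finitely generated projective module $L^i$. As $Z$ and $L/Z$ have zero differentials, they belong to $\gen R$, and $L\in\gen R_2$.
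\end{proof}

This completes the proof of Drozd's theorem. The other upper bounds for derived dimensions obtained in \cite{D} are also special cases of Theorem~\ref{t22}, as the first two examples show.

\begin{exams}\label{x24}
\begin{enumerate}
\item Let $H\supseteq A$ be a Backstr\"om pair of finite dimensional algebras of \emph{Dynkin type}, i.e. $H$ is derived equivalent to a hereditary algebra $H'$ with finitely many indecomposable modules. Every object of $\cD^b_f(H')$ is a direct sum of shifts of these modules. Hence $\ddim H=0$ and $\ddim A\le1$. This covers gentle and skewed-gentle algebras \cite{BD}.\footnote{\,By \cite{CYZ}, a finite dimensional algebra over an algebraically closed field has derived dimension $0$ if and only if it is piecewise hereditary of Dynkin type. So, over such a field, $\ddim A=1$ in all other cases, as in \cite[Cor.\,4.3]{D}.}

\item Let a Backstr\"om pair $H\supseteq A$ satisfy \eqref{F}. Consider its \emph{Auslander envelope} $\tilde A$ and the subset $I\subseteq\tilde A$, where
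\[
 \tilde A=\begin{pmatrix}A&H\\C&H\end{pmatrix},\qquad
 I=\begin{pmatrix}C&H\\C&H\end{pmatrix}.
\]
Then $I$ is a two-sided ideal of $\tilde A$ and a left ideal of $\Mat(2,H)$, and $\tilde A/I\simeq A/C$ is semisimple. The pair $\Mat(2,H)\supseteq\tilde A$ satisfies \eqref{F}, since both rings are noetherian left $A$-modules. As $\Mat(2,H)$ is Morita equivalent to $H$, we get $\ddim\tilde A\le\ddim H+1$.

\item Let $A_0\subseteq A_1\subseteq\dots\subseteq A_m$ be Artin algebras over a common base ring such that $\rad A_i$ is a left ideal of $A_{i+1}$ for $i<m$. Then $\ddim A_0\le\ddim A_m+m$. If $A_m$ is representation finite, then $\ddim A_m\le1$ \cite{Han}, so $\ddim A_0\le m+1$. The bound given in \cite[Thm.\,4.4]{ZZ} is $2m+1$.
\end{enumerate}
\end{exams}

\section{Finiteness conditions}\label{s3}

The sequence \eqref{e21} and the $H$-module structure on $IL$ exist without any finiteness assumption. We used \eqref{F} only to know that $IL\in\cD^b_f(H)$ and to return from $\cD^b_f(H)$ to $\cD^b_f(A)$. So the condition disappears if we allow arbitrary modules.

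For a set $\dM$ of objects of $\cD^b(R)$, let $\overline\dM$ be the class of all direct sums $G^{(J)}$ of copies of objects $G\in\dM$. Denote by $\Ddim R$ the least $k$ such that $\cD^b(R)=\gen{\overline\dM}_{k+1}$ for a finite set $\dM$, or $\infty$ if there is no such $k$.

\begin{prop}\label{p31}
For every Backstr\"om pair, $\Ddim A\le\Ddim H+1$. For every Backstr\"om or piecewise Backstr\"om ring, $\Ddim A\le2$.
\end{prop}

\begin{proof}
Repeat the proofs of Theorem~\ref{t22} and Corollary~\ref{c23} in $\cD^b$, omitting finite generation. Restriction of scalars and derived equivalences preserve the coproducts $G^{(J)}$. Every $A/I$-module is a direct summand of some $(A/I)^{(J)}$, and every projective $R$-module is a direct summand of some $R^{(J)}$.
\end{proof}

For the derived dimension itself, \eqref{F} can be weakened in two directions.

\begin{prop}\label{p32}
Corollary~\ref{c23} remains valid if \eqref{F} is replaced by either of the following conditions:
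\begin{enumerate}
\item $A$ is left noetherian.
\item $H$ and all simple $A/C$-modules belong to $\cD^b_f(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Only the inequality $\ddim A\le\ddim H+1$ has to be proved.

(1) The module $\gr$ is noetherian over $A$, hence over $H$, and $H/\gr$ is semisimple. So $H$ is left noetherian. For $M\in H\md$, let $\sT M$ be the largest $H$-submodule of $M$ that is finitely generated over $A$. It contains $\gr M$, which is a quotient of a finite direct sum of copies of $\gr$. As $\sT M'=M'\cap\sT M$ for $M'\subseteq M$, we obtain a left exact functor $\sT:H\md\to A\md$.

We claim that $\sT$ is exact. Let $f:M\to N$ be surjective, $N_1=\sT N$ and $M_1=f^{-1}(N_1)$. The surjection of semisimple $H$-modules $M_1/\gr M_1\to N_1/\gr N_1$ splits. So there is an $H$-submodule $M_2$ between $\gr M_1$ and $M_1$ such that $f$ induces an isomorphism $M_2/\gr M_1\simeq N_1/\gr N_1$. Then $M_2$ is finitely generated over $A$, i.e. $M_2\subseteq\sT M$. Since $f(\gr M_1)=\gr N_1$, we have $f(M_2)=N_1$, which proves the claim.

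Thus $\sT$ induces an exact functor $\cD^b_f(H)\to\cD^b_f(A)$. In the proof of Theorem~\ref{t22} with $I=\gr$ we have $\sT(\gr L)=\gr L$, so $\sT$ can be used instead of restriction of scalars.

(2) Recall that a module lies in $\cD^b_f(R)$ if and only if it has a resolution by finitely generated projective $R$-modules. We claim that an $H$-module $M$ lies in $\cD^b_f(A)$ if and only if it lies in $\cD^b_f(H)$. In both cases there is an exact sequence of $H$-modules
\[
 0\to M'\to H^m\to M\to0,
\]
and $M'$ lies in the same category as $M$. If $M\in\cD^b_f(A)$, iteration gives the required resolution over $H$. Conversely, suppose that every module from $\cD^b_f(H)$ has an $A$-projective resolution whose first $n$ terms are finitely generated, which is trivial for $n=0$. Applying this to $M'$ and taking the cone of the map of resolutions induced by $M'\to H^m$, we get the same for $n+1$. So it holds for all $n$, and Schanuel's lemma gives $M\in\cD^b_f(A)$.

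By Lemma~\ref{l21}, it follows that restriction of scalars maps $\cD^b_f(H)$ to $\cD^b_f(A)$. Take $I=C$ in \eqref{e21}. The modules $L^i$ and $L^i/CL^i$ lie in $\cD^b_f(A)$, hence so does $CL^i$. Therefore $CL\in\cD^b_f(H)$, and the proof of Theorem~\ref{t22} applies.
\end{proof}

Finally, both claims of Corollary~\ref{c23} fail if no finiteness condition is imposed.

\begin{exam}\label{x33}
Let $V$ be an infinite dimensional vector space over a field $\Bbbk$,
\[
 H=\begin{pmatrix}\Bbbk&V\\0&\Bbbk\end{pmatrix},
\]
and let $A=\Bbbk\oplus V$ be the subring of matrices with equal diagonal entries. Both rings are semiprimary with radical $V$, and $A$ is local. The left $H$-module $V$ is a direct sum of copies of the first column of $H$, so it is projective and $H$ is left hereditary. Thus $A$ is a Backstr\"om ring and $\ddim H\le1$. We show that $\ddim A=\infty$.

Let $P$ be a complex of finitely generated free $A$-modules with bounded cohomology. Splitting off contractible summands, we may suppose that $dP\subseteq VP$. Then $d(VP)=0$, as $V^2=0$. Hence the boundaries in $P^i$ form a finite dimensional space, while the cycles contain $VP^i$. So $P$ has nonzero cohomology in every degree $i$ with $P^i\ne0$. Therefore every object of $\cD^b_f(A)$ is represented by a bounded complex of finitely generated free modules.\footnote{\,We have not used that $P$ is right bounded, so the example remains valid if this requirement is dropped from the definition of $\cD^b_f$.}

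Fix $0\ne x\in V$ and a $\Bbbk$-algebra homomorphism $A\to\Lambda=\Bbbk[x]/(x^2)$ mapping $x$ to $x$. For $X\in\cD^b_f(A)$ set
\[
 E(X)=\bigoplus_{i}\operatorname{Hom}_{\cD^b(\Lambda)}(\Lambda\otimes^{\mathsf L}_AX,\Bbbk[i]).
\]
By the preceding paragraph, it is a finite dimensional graded module over $\operatorname{Ext}^*_\Lambda(\Bbbk,\Bbbk)=\Bbbk[\xi]$, where $\deg\xi=1$. So, given a finite set $\dM$ of objects of $\cD^b_f(A)$, some power $\xi^a$ annihilates $E(G)$ for all $G\in\dM$. As $E$ takes triangles to exact sequences, $\xi^{ak}$ annihilates $E(X)$ for all $X\in\gen\dM_k$. Now consider the complex
\[
 X_m:\quad A\xrightarrow{x}A\xrightarrow{x}\cdots\xrightarrow{x}A
\]
placed in degrees $-m,\dots,0$. Then $\Lambda\otimes_AX_m$ is the part of the minimal projective resolution of $\Bbbk$ over $\Lambda$ lying in these degrees, whence $E(X_m)\simeq\Bbbk[\xi]/(\xi^{m+1})$. Thus $X_{ak}\notin\gen\dM_k$ for every $k$, and $\ddim A=\infty$.
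\end{exam}

\begin{thebibliography}{99}

\bibitem{BD} I.~Burban and Yu.~Drozd, \emph{On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems}, arXiv:1706.08358.

\bibitem{BDG} I.~Burban, Yu.~Drozd and V.~Gavran, \emph{Minors and resolutions of non-commutative schemes}, Eur. J. Math. \textbf{3} (2017), 311--341.

\bibitem{CYZ} X.-W.~Chen, Y.~Ye and P.~Zhang, \emph{Algebras of derived dimension zero}, Comm. Algebra \textbf{36} (2008), 1--10.

\bibitem{D} Yu.~Drozd, \emph{Backstr\"om algebras}, Pacific J. Math. \textbf{323} (2023), 67--88. We follow the numbering of arXiv:2206.12875.

\bibitem{EHIS} K.~Erdmann, T.~Holm, O.~Iyama and J.~Schr\"oer, \emph{Radical embeddings and representation dimension}, Adv. Math. \textbf{185} (2004), 159--177.

\bibitem{Guo} S.~Guo, \emph{Finitistic dimension conjecture and extensions of algebras}, arXiv:1802.10385.

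\bibitem{Han} Y.~Han, \emph{Derived dimensions of representation-finite algebras}, arXiv:0909.0330.

\bibitem{LO} P.~Lank and N.~Olander, \emph{Approximation by perfect complexes detects Rouquier dimension}, arXiv:2401.10146.

\bibitem{Ric} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem{RR} C.~M.~Ringel and K.~W.~Roggenkamp, \emph{Diagrammatic methods in the representation theory of orders}, J. Algebra \textbf{60} (1979), 11--42.

\bibitem{Rou} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{Xi} C.~Xi, \emph{On the finitistic dimension conjecture I: related to representation-finite algebras}, J. Pure Appl. Algebra \textbf{193} (2004), 287--305; Erratum, ibid. \textbf{202} (2005), 325--328.

\bibitem{ZZ} J.~Zheng and Y.~Zhang, \emph{The derived dimensions and representation distances of artin algebras}, arXiv:2406.16011.

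\end{thebibliography}

\end{document}
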